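\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sphere Packings With Few Forbidden Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves and Vedana proved that the extremal even unimodular lattices of $\R^{48}$ are densest among packings of spheres of diameter $1$ with no distance between centers in $(\sqrt{4/3},\sqrt{5/3})$. We prove that this interval can be shortened at both ends. We then show that an extremal lattice of any dimension becomes optimal once the distances it does not realize are forbidden inside one window, which may be arbitrarily short if it is far enough out. No condition on the spectrum of the competing packing is needed. In both results extremal lattices are the only periodic optimizers. With several windows, every even unimodular lattice is optimal for a forbidden set of arbitrarily small measure, while a forbidden set of measure zero never changes the supremum of the density.
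\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of $\R^d$ can be filled by equal balls that do not overlap? Hales \cite{Ha} answered this for $d=3$. In dimensions $8$ and $24$ the answer is given by the $E_8$ and Leech lattices \cite{Vi,CKMRV}, which attain the linear programming bound of Cohn and Elkies \cite{CE}. Both are extremal even unimodular lattices. So are the best packings known in dimension $48$, but there optimality is an open problem.

\subsection{Motivation}
Gon\c{c}alves and Vedana \cite{GV} showed that the linear programming bound becomes sharp in dimension $48$ when the whole gap between the second and third lengths of an extremal lattice is forbidden as a distance between centers. For $d\le1200$ with $d\equiv0,8\pmod{24}$ they proved a similar statement with several gaps, for periodic packings whose dual period lattice has no short vectors. Analogues for spherical codes followed \cite{BC,BCD}. The less one forbids, the closer such a theorem comes to the packing problem itself, and this raises two questions.
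\begin{itemize}
\item In dimension $48$, is it necessary to forbid the whole gap?
\item How small can the forbidden set be, if it may be placed anywhere?
\end{itemize}
The whole gap is not needed, and the forbidden set can have arbitrarily small measure. Neither answer comes from a new auxiliary function. In both cases we show directly that a periodic competitor which is at least as dense as the lattice has to be a lattice.

\subsection{Main results}
Let $B_d$ be the unit ball. If the squared distances in $X\subset\R^d$ are all at least $a$, then $P=X+\frac{\sqrt a}{2}B_d$ is a sphere packing, whose upper density we denote by $\dens(P)$. As in \cite{GV}, $P$ \emph{avoids} $A\subset(1,\infty)$ if no distance in $X$ lies in $\sqrt a\,A$. An even unimodular lattice is \emph{extremal} if its minimal squared length takes the largest value allowed by the theory of modular forms,
\[
a_d=2+2\lfloor d/24\rfloor .
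\]

\begin{theorem}\label{thm:48}
There is $\ep>0$ such that every sphere packing in $\R^{48}$ that avoids
\[
\Big(\sqrt{\tfrac43+\ep},\ \sqrt{\tfrac53-\ep}\Big)
\]
has density at most $(3/2)^{24}\vol(B_{48})$. A periodic packing avoiding this interval attains the bound if and only if its set of centers is similar to an extremal lattice.
\end{theorem}

The statement with $\ep=0$ is \cite[Theorem 1]{GV}. We use the auxiliary function from that paper, but on its own it now gives the bound only up to a factor $1+O(\ep)$. The work lies in removing this factor with an $\ep$ that is independent of the packing.

To gain more we move the forbidden set outwards. For integers $n\ge a_d/2$ and $m\ge1$, consider the union of $m$ consecutive gaps
\[
A_{n,m}=\bigcup_{i=n}^{n+m-1}\Big(\sqrt{2i/a_d},\ \sqrt{(2i+2)/a_d}\Big).
\]
Extremal lattices avoid all these sets. For $d=48$, the interval of \cite{GV} is $A_{4,1}$.

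\begin{theorem}\label{thm:window}
For every $d$ divisible by $8$ there is a constant $C_d$ such that, whenever
\[
m\ge C_d\,n^{1/(d+1)},
\]
every sphere packing $P$ in $\R^d$ that avoids $A_{n,m}$ satisfies
\[
\dens(P)\le\vol(B_d)\Big(\frac{\sqrt{a_d}}2\Big)^d .
\]
For periodic $P$, equality holds if and only if the set of centers is similar to an extremal lattice.
\end{theorem}

This is the bound of \cite[Theorem 2]{GV}, for a different forbidden set. It needs no spectral hypothesis, no periodicity and no restriction on $d$ beyond $8\mid d$. With the least admissible $m$, the set $A_{n,m}$ lies in one interval of length $O(n^{-1/2+1/(d+1)})$. In dimension $48$, for instance, the forbidden length $\sqrt{5/3}-\sqrt{4/3}=0.136\ldots$ of \cite{GV} can be replaced by any positive number.

\section{Further main results}

If several windows are allowed, the lattice need not be extremal.

\begin{theorem}\label{thm:measure}
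Let $\Lambda\subset\R^d$ be an even unimodular lattice and $\ep>0$. There is a finite union $A$ of open intervals, of total length less than $\ep$, such that the packing of $\Lambda$ avoids $A$ and is densest among all packings that avoid $A$. On the other hand, if $A$ has measure zero, then the supremum of the densities of the packings that avoid $A$ is the unconstrained optimal density.
\end{theorem}

Thus measure zero suffices only for a lattice that solves the sphere packing problem, and short of deciding that, the bound on the measure cannot be improved. Enlarging $A$ to a full initial run of gaps also gives \cite[Conjecture 3]{GV}.

Theorems \ref{thm:window} and \ref{thm:measure} come from the following criterion. We write $\rho(X)$ for the upper number of points of $X$ per unit volume, and we call a translate of an even unimodular lattice a \emph{crystal}.

\begin{theorem}\label{thm:criterion}
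Fix $d$ divisible by $8$, $a\ge2$ and $1=t_1>\dots>t_k>0$. Let $\sigma$ be the average of the uniform probability measures on the spheres of radii $t_i$ about the origin. Suppose that $\lambda,p>0$ satisfy $\lambda p<1$, that $\widehat\sigma\ge-\lambda$, and that $\rho\le p$ for every set in $\R^d$ with squared distances at least $a$. Then there is $C_0$ with the following property. Let $r\ge C_0$ and $w^{d+1}r^{d-1}\ge C_0$. If $X$ is periodic, has squared distances at least $a$, has $\rho(X)\ge1$, and satisfies
\begin{equation}\label{eq:even}
|x-y|^2\in2\Z\quad\text{whenever $x,y\in X$ and }\big||x-y|-t_ir\big|<w\text{ for some }i,
\end{equation}
then $X$ is a crystal.
\end{theorem}

Let us say what is not proved. Optimality in dimension $48$ with nothing forbidden \cite[Conjecture 1]{GV} remains open. The constants $\ep$ in Theorem \ref{thm:48} and $C_d$ in Theorem \ref{thm:window} come from compactness arguments, and we give no values for them. In particular we do not remove the spectral hypothesis for the specific sets used in \cite[Theorem 2]{GV}. We also do not know whether $m=1$ suffices in Theorem \ref{thm:window} for large $n$.

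Several ideas in the proofs are borrowed. Combining a nearly sharp linear programming bound with local optimality is the strategy of Cohn and Kumar \cite{CK} for lattices; see \cite{BRR} for stability in dimensions $8$ and $24$. Local optimality beyond lattices is studied in \cite{BBC,Sc}. The neighborhoods in \cite{Sc} depend on the period, and our competitors may have defects, so we balance defects against elastic strain, in the spirit of Theil \cite{Th}. The proof of Theorem \ref{thm:criterion} uses Bourgain's pigeonholing of scales \cite{Bo} and the spectral bound of Oliveira and Vallentin for distance avoiding sets \cite{OV}. Its exponent comes from the Fourier decay of the sphere, as in the theorem of Mattila and Sj\"olin \cite{MS}.

\section{Generalities}

The letters $C,c$ denote positive constants that may change from line to line. A set is \emph{separated} if its distances are at least $1$. A \emph{unimodular} lattice is an integral lattice of covolume $1$, even or not. Each dimension has finitely many up to isometry \cite{CS}. Hence their Voronoi cells have bounded diameter, and they are generated by vectors of bounded length.

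It follows that a translate $\cC$ of a unimodular lattice has density $1+o(1)$ in balls of growing radius, uniformly. If $\cC'\ne\cC$ is another such translate, then
\begin{equation}\label{eq:half}
\cC\cap\cC'\text{ has density at most }\tfrac12+o(1)\text{ in such balls.}
\end{equation}
Indeed, if $\cC\cap\cC'\neq\emptyset$, some bounded vector $u$ lies in the first lattice and not in the second, and then $\cC\cap\cC'$ and its translate by $u$ are disjoint subsets of $\cC$. Both statements also hold for averages against dilates of a smooth bump.

For bounded $A$, the density of a packing avoiding $A$ is a limit of densities of periodic ones: cut out a large cube and repeat it, leaving corridors between the copies. So to prove that $\rho\le1$ and to identify the periodic cases of equality, it is enough to show that \emph{every periodic competitor with $\rho\ge1$ is a crystal}.

Given a period lattice $\Gamma$, put $\T=\R^d/\Gamma$. For $\Gamma$-periodic sets, the cardinality $\#Y$ and the volume $|E|$ are taken in $\T$. Let $\mu_Y=\sum_{y\in Y}\delta_y$, and define
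\[
\nu_Y=\frac1{|\T|}\sum_{\xi\in\Gamma^*}\Big|\sum_{y\in Y/\Gamma}e^{2\pi i\xi\cdot y}\Big|^2\delta_\xi .
\]
For Schwartz functions $\phi$, the formulas of Poisson and Parseval read
\begin{equation}\label{eq:poisson}
\sum_{x\in Y/\Gamma}\sum_{y\in Y}\phi(x-y)=\int\widehat\phi\,d\nu_Y,\qquad
\int_\T|\mu_Y*\phi|^2=\int|\widehat\phi|^2\,d\nu_Y .
\end{equation}
For finite $Y$ we put $d\nu_Y=|\widehat\mu_Y|^2d\xi$, and the second formula holds with $\R^d$ in place of $\T$.

\begin{lemma}\label{lem:sieve}
If $Y$ is separated, and periodic or finite, then $\nu_Y$ gives mass at most $C\#Y$ to every unit ball. If a measure $\nu$ gives mass at most $M$ to every unit ball, then for $0<w\le1$ and $0\le s\le d-1$,
\[
\int_{|\xi|\ge1/3}|\xi|^{-s}(1+w|\xi|)^{-2d}\,d\nu\le CMw^{s-d}.
\]
\end{lemma}

\begin{proof}
Take for $\phi$ a modulation of a fixed bump supported in $B(0,1/3)$, with $|\widehat\phi|\ge1$ on the given ball. Its translates by $Y$ have disjoint supports, so \eqref{eq:poisson} gives the first claim. For the second, sum over dyadic shells.
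\end{proof}

\section{Rigidity in dimension 48}

Let $\Lambda\subset\R^{48}$ be extremal, and let $S$ be its set of vectors of squared length $6$. We quote three results.
\begin{itemize}
\item $S$ is a spherical $11$-design: every polynomial of degree at most $11$ has the same mean on $S$ as on the sphere containing $S$ (Venkov \cite{Ve}).
\item $S$ generates $\Lambda$ (Ozeki \cite{Oz}).
\item There is a radial Schwartz function $H(x)=h(|x|^2)$ on $\R^{48}$ with $H(0)=\widehat H(0)=1$ and $\widehat H\ge0$, such that $H$ and $\widehat H$ vanish when $|x|^2\in\{6,8,10,\dots\}$, and $h<0$ at all other points of $[6,8]\cup[10,\infty)$ (\cite[Theorem 4 and Section 7]{GV}; that proof is computer-assisted).
\end{itemize}
For $f:\Lambda\to\R^{48}$ put $f[u,v]=2(u-v)\cdot(f(u)-f(v))$. This is the first variation of $|u-v|^2$ under the displacement $f$. It vanishes identically when $f$ is an \emph{infinitesimal isometry}, that is, a constant plus a skew-symmetric linear map.

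\begin{lemma}\label{lem:rigid}
If $f[u,v]=0$ whenever $u-v\in S$, then $f$ is an infinitesimal isometry.
\end{lemma}

\begin{proof}
Call $u,v\in S$ neighbors if $u\cdot v=3$. In that case $v-u$ is also a neighbor of $v$. We first show that the neighbors of any $v\in S$ span $\R^{48}$. Otherwise some $b\ne0$ is orthogonal to all of them and to $v$. Put $F(t)=t^2(t^2-1)(t^2-4)$. Since $|u\cdot v|\le3$ for $u\in S\setminus\{\pm v\}$, the polynomial $(u\cdot b)^2F(u\cdot v)$ vanishes on $S$. But it has degree $8$, and its mean on the sphere is a positive multiple of
\[
\frac{15\cdot36^3}{50\cdot52\cdot54}-5\cdot\frac{3\cdot36^2}{50\cdot52}+4\cdot\frac{36}{50}=\frac{126}{325},
\]
a contradiction.

Write $\partial_vf=f(\cdot+v)-f$. By hypothesis $v\cdot\partial_vf=0$ for $v\in S$. For neighbors $u,v$, the hypothesis for $u-v$ then gives $u\cdot\partial_vf+v\cdot\partial_uf=0$. Applying $\partial_v$ we get $u\cdot\partial_v^2f=0$, and so $\partial_v^2f=0$ for all $v\in S$. Used for $u$, $v$ and $u-v$, this yields $\partial_u\partial_vf=0$ for neighbors. Hence all the functions $\partial_vf$, $v\in S$, are invariant under one sublattice $\Lambda_0$ of finite index. As $S$ generates $\Lambda$, the function $\partial_zf$ is constant for each $z\in\Lambda_0$. Therefore $f(u)=Mu+f_0(u)$, with $M$ linear and $f_0$ periodic under $\Lambda_0$.

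Averaging $v\cdot\partial_vf=0$ gives $v\cdot Mv=0$ on $S$. The design property, applied to $(v\cdot Mv)^2$, shows that $M$ is skew. Now let $b\in\mathbb C^{48}$ be a nonzero Fourier coefficient of $f_0$, at a character $\chi$ of $\Lambda/\Lambda_0$. Then $(\chi(v)-1)\,v\cdot b=0$ on $S$. If $v\cdot b=0$, choose a neighbor $u$ with $u\cdot b\ne0$, and note that $\chi(v)=\chi(u)\chi(v-u)=1$. So $\chi=1$ on $S$, and $f_0$ is constant.
\end{proof}

\begin{corollary}\label{cor:finite}
\emph{(a)} Each functional $f\mapsto f[0,z]$ is a finite linear combination of the functionals $f[u,v]$ with $u-v\in S$.

\emph{(b)} On functions $q:\Lambda\to\R$, the functional
\[
\sum_{6\le|z|^2\le10}h'(|z|^2)\,q(z)+\frac4{\#S}\sum_{z\in S}q(z)
\]
is a finite linear combination of the functionals $q(u+v)+q(u-v)-2q(u)-2q(v)$.
\end{corollary}

\begin{proof}
The space of all functions on $\Lambda$ is the algebraic dual of the space of finitely supported ones. So a finitely supported functional lies in the span of a family of such functionals as soon as it vanishes on their common kernel. Thus (a) follows from Lemma \ref{lem:rigid}.

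In (b) the common kernel consists of the quadratic forms $q(z)=z\cdot Mz$. Differentiate Poisson's formula for $H$ on the lattice $(I+tM)\Lambda$ at $t=0$. By the sign conditions, $\nabla\widehat H$ vanishes on $\Lambda\setminus\{0\}$ and $h'$ vanishes at $12,14,\dots$. Hence the first sum equals $-\frac12\tr M$. By the design property the second term equals $4\cdot\frac6{48}\tr M=\frac12\tr M$.
\end{proof}

\section{Proof of Theorem \ref{thm:48}}

Let $X\subset\R^{48}$ be $\Gamma$-periodic, with $\rho=\rho(X)\ge1$ and with all squared distances in $[6,8+6\ep]\cup[10-6\ep,\infty)$. We must show that $X$ is a crystal when $\ep$ is small. Put
\[
\cE(x)=\sum_{y\in X\setminus\{x\}}h(|x-y|^2),\qquad \cE^-(x)=\sum_{y\in X\setminus\{x\}}\max\{-h(|x-y|^2),0\}.
\]
Boundedly many terms of $\cE(x)$ are positive, and each is $O(\ep)$. Thus
\begin{equation}\label{eq:crude}
\cE(x)\le C\ep-\cE^-(x).
\end{equation}

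Choose one extremal lattice in each isometry class. Fix $R\ge4$ such that every ball of radius $R-1$ contains an affinely spanning subset of each of them. Fix $T\ge20R$ such that the combinations in Corollary \ref{cor:finite}(a) for $|z|\le2R$, and in Corollary \ref{cor:finite}(b), involve only vectors of length at most $T/10$. Three small parameters $\eta,\tau,\ep$ will be chosen in this order. The constants $C,c$ depend neither on them nor on $X$.

\smallskip
\noindent{\bf Step 1: frames.}
Let $\Lambda$ be one of the chosen lattices. A \emph{frame} of type $\Lambda$ at $x_0\in X$ is a family $(x_u)$ of points of $X$, indexed by the $u\in\Lambda$ with $|u|\le T$, such that
\begin{itemize}
\item $|x_u-x_0-Ou|<\eta$ for some orthogonal map $O$ and all $u$;
\item every point of $X$ within $T-1$ of $x_0$ belongs to the family.
\end{itemize}
A point is \emph{good} if there is a frame at it. Let $\cB$ be the set of the other points of $X$, which we call \emph{bad}. The entries of a frame indexed by a ball of radius $R$ determine the map $u\mapsto x_0+Ou$ up to $O(\eta)$, and hence determine the frame.

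Suppose that $(x_v)$ is a frame and that $x_u$ is good. We claim that there is a unique frame $(x'_v)$ of the same type with $x'_v=x_{u+v}$ whenever both sides are defined. Take any frame $(y_v)$ at $x_u$, of type $\Lambda'$. For $|v|\le T-2$ and $|u+v|\le T$ we can write $x_{u+v}=y_{\iota(v)}$. The map $\iota$ fixes $0$. It preserves squared distances up to $O(\eta)$, hence exactly, since they are integers. Its domain contains $\Lambda\cap B(-u/2,T/4)$, whose differences include $S$. So $\iota$ extends to an isometry of $\Lambda$ into $\Lambda'$, which is onto by unimodularity. Relabeling $(y_v)$ by $\iota$ proves the claim.

Taking $u=0$, we see that the frames at a good point all have the same type $\Lambda$, and that there are $\#\Aut\Lambda$ of them. For general $u$, the \emph{shift} $(x_v)\mapsto(x'_v)$ is a bijection from the frames with $x_u$ good to the frames with $x_{-u}$ good.

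\smallskip
\noindent{\bf Step 2: weights.}
Put $\omega(x)=0$ on $\cB$, and
\[
\omega(x)=\min\{1,\tau e^{\eta\dist(x,\cB)}\}
\]
at good points, so that $\omega=1$ if $\cB=\emptyset$. Fix a type $\Lambda$. For a function $F$ of a frame, let $\langle F\rangle$ be the sum of $\omega(x_0)F/\#\Aut\Lambda$ over the frames of type $\Lambda$ modulo $\Gamma$. Put
\[
\delta(u,v)=|x_u-x_v|^2-|u-v|^2,\qquad q(z)=\langle\delta(0,z)\rangle .
\]
A shift changes the weight of a frame by a factor $1+O(\eta)$. The frames it leaves unmatched are based within $T+1$ of $\cB$, so they number $O(\#\cB)$ and have weight $O(\tau)$. Hence, for $|u|,|v|,|v-u|\le T$,
\begin{equation}\label{eq:shift}
\langle\delta(u,v)\rangle=\langle\delta(0,v-u)\rangle+O\big(\eta\langle|\delta(0,v-u)|\rangle+\tau\#\cB\big),
\end{equation}
and the same holds with $|\delta|$ in place of $\delta$.

\smallskip
\noindent{\bf Step 3: the good points.}
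For each frame choose an isometry $I$ of $\R^{48}$ that minimizes the $\ell^2$ norm $\|f\|$ of $f(u)=I(x_u)-u$, $|u|\le T$. Then
\[
\|f\|\le C\eta,\qquad \delta(u,v)=f[u,v]+O(\|f\|^2),
\]
and by minimality $f$ is orthogonal to the infinitesimal isometries.

These form the common kernel of the functionals $f[u,v]$ with $|u|,|v|\le T$ and $|u-v|\le2R$. Indeed, an element of that kernel is an infinitesimal isometry on each ball of radius $R$ inside the ball of radius $T$, and two such balls with centers within distance $1$ share an affinely spanning set. Therefore
\[
\|f\|\le C\sum_{|u-v|\le2R}|\delta(u,v)|+C\eta\|f\| .
\]
Let $D_\Lambda=\langle\|f\|\rangle$. Sum the last inequality over frames, and use \eqref{eq:shift} to replace each pair $(u,v)$ by $(0,v-u)$. Next use Corollary \ref{cor:finite}(a) to pass to pairs with difference in $S$, and then use \eqref{eq:shift} again. For such pairs $\delta\ge0$, because $X$ is a packing. We obtain
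\begin{equation}\label{eq:strain}
D_\Lambda\le C\sum_{z\in S}q(z)+C\eta D_\Lambda+C\tau\#\cB .
\end{equation}

Euler's identity for the sides and diagonals of a quadrilateral gives
\begin{multline*}
\delta(0,u+v)+\delta(v,u)-\delta(0,u)-\delta(v,u+v)-\delta(0,v)-\delta(u,u+v)\\
=-|f(0)-f(u)-f(v)+f(u+v)|^2 .
\end{multline*}
By \eqref{eq:shift} it follows that, for $|u|,|v|\le T/10$,
\[
q(u+v)+q(u-v)-2q(u)-2q(v)=O(\eta D_\Lambda+\tau\#\cB).
\]
In a frame, a term of $\cE(x_0)$ can be positive only if it comes from some $x_z$ with $|z|^2\le10$. So $\cE(x_0)\le\sum_{6\le|z|^2\le10}h'(|z|^2)\delta(0,z)+C\|f\|^2$, and Corollary \ref{cor:finite}(b) yields
\[
\langle\cE(x_0)\rangle\le-\frac4{\#S}\sum_{z\in S}q(z)+C\eta D_\Lambda+C\tau\#\cB .
\]
We now fix $\eta$ small enough, insert \eqref{eq:strain}, and sum over the types. With $D=\sum_\Lambda D_\Lambda$, the result is
\begin{equation}\label{eq:good}
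\sum_{x\in X/\Gamma}\omega(x)\cE(x)\le-cD+C\tau\#\cB .
\end{equation}

\smallskip
\noindent{\bf Step 4: the bad points.}
Fix a Schwartz function $\varphi\ge0$ with $\varphi(0)>0$ and $\int\varphi=1$, such that $\widehat H\ge\frac12$ on the support of $\widehat\varphi$. We claim that there is $T'$, depending only on $\eta$, such that for $\ep\le1/T'$ every bad point $b$ satisfies
\begin{equation}\label{eq:bad}
\sum_{x\in X\cap B(b,T')}\cE^-(x)+\int_{B(b,T')}|\mu_X*\varphi-1|^2\ge\frac1{T'} .
\end{equation}
If not, take counterexamples with $T'\to\infty$ and $b=0$. A subsequence converges locally to a set $X_\infty\ni0$ with squared distances in $\{6,8,10,\dots\}$ and with $\mu_{X_\infty}*\varphi=1$. This set spans $\R^{48}$ and has integer inner products, so it generates an even lattice $L$, as in \cite[Section 8]{CE}. The function $\mu_L*\varphi$ is at least $1$ and has mean $1/\covol L\le1$. Hence it equals $1$, the lattice $L$ is unimodular, and $X_\infty=L$. So $X_\infty$ is extremal and $0$ is eventually good, a contradiction.

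\smallskip
\noindent{\bf Step 5: conclusion.}
Let $G=\int_\T|\mu_X*\varphi-1|^2$. By \eqref{eq:poisson} and $\rho\ge1$,
\[
G=|\T|(\rho-1)^2+\int_{\xi\ne0}|\widehat\varphi|^2d\nu_X
\le2(\rho-1)\#X+2\int_{\xi\ne0}\widehat H\,d\nu_X=2\sum_{x\in X/\Gamma}\cE(x).
\]
Take $\tau$ so small that $\omega\le\frac12$ within $T'$ of $\cB$. At most $C_\tau\#\cB$ points have $\omega<1$. Estimating $\omega\cE$ by \eqref{eq:good} and $(1-\omega)\cE$ by \eqref{eq:crude}, we get
\[
cD+\frac12\Big(G+\sum_{x\in X/\Gamma,\ \dist(x,\cB)\le T'}\cE^-(x)\Big)\le(C\tau+C_\tau\ep)\,\#\cB .
\]
The balls in \eqref{eq:bad} have bounded overlap, so the second term on the left is at least $c'\#\cB$, where $c'>0$ depends only on $\eta$. Choose $\tau$, and then $\ep$, so that $C\tau+C_\tau\ep<c'$. Then $\cB=\emptyset$ and $D=0$.

Every point of $X$ now carries a frame that is exactly congruent to a piece of an extremal lattice. By repeated shifts, $X$ contains a congruent copy of the whole lattice. It contains nothing else, since every point of space is within $R$ of this copy. \qed

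\section{Shells and plates}

The two lemmas of this section concern sequences of configurations. We suppress the index, and all limits are taken along the sequence. Fix a smooth radial probability density $\psi$ supported in $B(0,1/16)$, and write $\psi_s=s^{-d}\psi(\cdot/s)$.

The first lemma says that extra points in a nearly perfect crystal force a larger number of vacancies.

\begin{lemma}\label{lem:shell}
There is $\delta_0=\delta_0(d)>0$ with the following property. Let $0<w\le1$ and $w^{d+1}r^{d-1}\to\infty$. Let $X$ be separated and satisfy \eqref{eq:even}, and let $\cC$ be a crystal with $\#((X\triangle\cC)\cap B(z,3r))\le\delta_0r^d$. Then eventually
\[
\#\big((X\setminus\cC)\cap B(z,r)\big)\le\frac1{2\cdot3^d}\,\#\big((\cC\setminus X)\cap B(z,3r)\big).
\]
\end{lemma}

\begin{proof}
Call the two sets being counted $Y$ and $Z$, and translate so that $\cC=L$ is a lattice. Let $\kappa$ be the convolution of $\psi_w$ with the uniform probability measure on the sphere of radius $r$. Then
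\[
|\widehat\kappa(\xi)|\le C(1+r|\xi|)^{-(d-1)/2}(1+w|\xi|)^{-2d}.
\]
Let $y\in Y$. Some integer multiple $\zeta=jy$ has distance at least $1/3$ from $L$: if $j=1$ fails, take $j\dist(y,L)\in[\frac13,\frac23]$. Since $L^*=L$, Poisson summation and Lemma \ref{lem:sieve} give
\[
\sum_{x\in L}\kappa(x-y)=1+o(1),\qquad\sum_{x\in L}\kappa(x-y)e^{2\pi ix\cdot\zeta}=o(1),
\]
with errors $O(r^{-(d-1)/2}w^{-(d+1)/2})$. If $x\in L\cap X$ and $\kappa(x-y)>0$, then \eqref{eq:even} gives $x\cdot y\equiv|y|^2/2\pmod1$. All these $x$ have the same phase in the second sum, so they carry weight at most $\frac12+o(1)$. Hence $\sum_{x\in Z}\kappa(x-y)\ge\frac13$.

Sum over $y$, and split the frequencies at $K/r$ and at $1$. By Lemma \ref{lem:sieve} and the Cauchy--Schwarz inequality,
\[
\frac{\#Y}3\le\int|\widehat\kappa\,\widehat\mu_Y\,\widehat\mu_Z|\le C\Big(\frac Kr\Big)^d\#Y\,\#Z+\big(CK^{-(d-1)/2}+o(1)\big)\sqrt{\#Y\,\#Z}.
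\]
As $\#Z\le\delta_0r^d$, it remains to choose $K$ large and then $\delta_0$ small.
\end{proof}

Given a scale $\ell$ and $O\in O(d)$, define the \emph{plate}
\[
\Pi(z,O)=z+\Phi_OB_d,\qquad\Phi_O=O\,\mathrm{diag}(w/4,\ell,\dots,\ell).
\]
It is a flat ellipsoid with normal $Oe_1$ and volume $V\asymp w\ell^{d-1}$. The \emph{local density} of a set $Y$ at scale $\ell$ is $g_Y=\mu_Y*\psi_\ell$. The second lemma finds a scale at which a typical plate is filled evenly, with the local density.

\begin{lemma}\label{lem:plate}
Let $0<w\le1$, $\ell_-=w^{-1/(d-1)}$ and $\ell_+/\ell_-\to\infty$. Let $Y_1,\dots,Y_J$ be separated $\Gamma$-periodic sets, with $J$ fixed. There is a scale $\ell$, with $\ell/\ell_-\to\infty$ and $\ell_+/\ell\to\infty$, such that for all $j$ and all $\phi\in C_c^\infty(\R^d)$,
\[
\int_\T\int_{O(d)}\Big|\frac1{|\det\Phi_O|}\sum_{y\in Y_j}\phi\big(\Phi_O^{-1}(y-z)\big)-g_{Y_j}(z)\int\phi\Big|^2dO\,dz\le C_\phi\,\gamma\,\#Y_j .
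\]
Here $\gamma\to0$, and $\gamma$ depends only on $J$ and $\ell_+/\ell_-$.
\end{lemma}

\begin{proof}
Let $K$ be the largest integer with $K^{2K+2}\le\ell_+/\ell_-$. For the $K$ scales $\ell=K^{2i}\ell_-$, $1\le i\le K$, the annuli $1/(K\ell)\le|\xi|<K/\ell$ are disjoint and lie in the unit ball. By Lemma \ref{lem:sieve}, one of them has $\nu_{Y_j}$-mass at most $CJ\#Y_j/K$ for all $j$. Take the corresponding $\ell$.

By \eqref{eq:poisson}, we must integrate against $\nu_{Y_j}$ the mean over $O$ of
\[
\big|\widehat\phi(-\Phi_O^\top\xi)-\widehat\phi(0)\widehat\psi(\ell\xi)\big|^2 .
\]
This is $O(K^{-2})$ for $|\xi|<1/(K\ell)$, and it is bounded on the annulus. For larger $\xi$, let $\alpha$ be the angle between $\xi$ and $Oe_1$. Then $|\Phi_O^\top\xi|\ge\max\{\ell|\xi|\sin\alpha,\,w|\xi|/4\}$, and the mean of $(1+s\sin\alpha)^{-2d}$ is $O(s^{1-d})$. So our mean is at most $C_\phi(\ell|\xi|)^{1-d}(1+w|\xi|)^{-2d}$. By Lemma \ref{lem:sieve}, these frequencies contribute at most $C_\phi(K^{1-d}+\ell^{1-d}/w)\#Y_j$. We may thus take $\gamma=J/K$.
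\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}

Suppose that the theorem fails. Then there is a sequence of counterexamples $X$ with $r\to\infty$ and $w^{d+1}r^{d-1}\to\infty$. We may assume that $w\le1$, and that the period lattice $\Gamma$ has no nonzero vector shorter than $100r$.

\smallskip
\noindent{\bf Step 1: the irregular set.}
Call $z\in\R^d$ \emph{regular} if some crystal $\cC_z$ satisfies $\#((X\triangle\cC_z)\cap B(z,3r))\le\delta_0r^d$. After decreasing $\delta_0$, \eqref{eq:half} shows that $\cC_z$ is unique, and that $\cC_z=\cC_{z'}$ for regular points with $|z-z'|\le4r$. Let $W$ be the set of irregular points and $W_0$ a maximal $\Gamma$-periodic subset of $W$ with distances at least $r$. Put
\[
N=r^d\,\#W_0,\qquad U_K=\{z:\dist(z,W)<Kr\}.
\]
For $K\ge1$, the volume of $U_K$ and the number of points of a separated set in $U_K$ are $O(K^dN)$.

Let $X^\circ$ be the set of regular points $x$ with $x\in\cC_x$, and put $Y=X\setminus X^\circ$ and $Z=X^\circ\setminus X$. If $z\notin U_4$, then $X^\circ$ coincides with $\cC_z$ in $B(z,3r)$. Integrating Lemma \ref{lem:shell} over $z\in\T\setminus U_K$ gives
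\begin{equation}\label{eq:transport}
\#(Y\setminus U_{K+1})\le\tfrac12\,\#(Z\setminus U_{K-3})\qquad(K\ge4).
\end{equation}
Give each $x\in X^\circ$ its Voronoi cell in $\cC_x$. These cells have volume $1$, bounded diameter and disjoint interiors. So $\#X^\circ\le|\T|\le\#X$, that is, $\#Z\le\#Y$. With \eqref{eq:transport} this gives
\begin{equation}\label{eq:apriori}
\#Y+\#Z\le CN .
\end{equation}
If $W$ were empty, $X=X^\circ$ would be a crystal. Hence $N>0$. We will reach a contradiction by finding a regular point in $W_0$.

Call a subset of $\T$, or of the product of $\T$ with a probability space, \emph{negligible} if for every fixed $K$ its part over $U_K$ has measure $o(N)$. A statement holds for \emph{most} points if it holds, with uniform error terms, outside a negligible set. The maps $(z,O)\mapsto(z\pm t_irOe_1,O)$ preserve negligibility.

\smallskip
\noindent{\bf Step 2: facing plates.}
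Put $\ell_+=\frac14\sqrt{t_krw}$. Then $(\ell_+/\ell_-)^{2(d-1)}\asymp w^{d+1}r^{d-1}\to\infty$. Apply Lemma \ref{lem:plate} to $X\cap U_K$, with $K\to\infty$ so slowly that $\gamma K^d\to0$, and let $g=g_X$. By periodization, a cube of side $s$ contains at most $p(s+\sqrt a)^d$ points of $X$. Hence $g\le p+o(1)$ everywhere.

Use Chebyshev's inequality and a diagonal argument over a countable dense family of test functions. For most $(z,O)$ we get
\[
\frac1{|\det\Phi_O|}\sum_{x\in X}\phi\big(\Phi_O^{-1}(x-z)\big)=g(z)\int\phi+o(1)
\]
for every $\phi\in C_c(\R^d)$, and hence for indicators of balls. In this situation we say that $X$ is \emph{equidistributed} in $\Pi(z,O)$ with density $g(z)$.

We will use the following observation more than once. Let $F\subset\Pi(z,O)$ be equidistributed with density $g_0\ge c$, and suppose that $F$ lies in a translate of a lattice $L$. The set $\Phi_O^{-1}(F-z)$ is $o(1)$-dense in $B_d$, so the Voronoi cell of $\Phi_O^{-1}L$ has diameter $o(1)$. Therefore $L$ is generated by vectors $u$ with $\Phi_O^{-1}u=o(1)$, and each translate of $L$ has $(1+o(1))V/\covol L$ points in the plate. In particular,
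\begin{equation}\label{eq:covol}
g_0\covol L\le1+o(1).
\end{equation}

Now let $z'=z+t_irOe_1$, $F=X\cap\Pi(z,O)$ and $F'=X\cap\Pi(z',O)$. Since $\ell\le\ell_+$, every distance between $F$ and $F'$ is within $3w/4$ of $t_ir$, so its square is even. For $x,x'\in F$ and $y,y'\in F'$ it follows that
\[
2(x-x')\cdot(y-y')=|x-y'|^2+|x'-y|^2-|x-y|^2-|x'-y'|^2\in2\Z .
\]
Suppose that $X$ is equidistributed in both plates, with densities bounded below. The groups $L$ and $L'$ generated by $F-F$ and $F'-F'$ then span $\R^d$ and pair integrally. So they are lattices, $L'\subset L^*$, and $\covol L\cdot\covol L'\ge1$. By \eqref{eq:covol}, and since $g$ is bounded, we conclude that
\begin{equation}\label{eq:product}
g(z)\,g(z+rv)\le1+o(1)\quad\text{for most $(z,v)$, where $v$ has law $\sigma$.}
\end{equation}

\smallskip
\noindent{\bf Step 3: $g(z)=1+o(1)$ for most $z$.}
Fix a large integer $K_0$. In this step $\Delta$ stands for any quantity of size $O(N/K_0)+o(N)$. By \eqref{eq:apriori} there is an integer $K\in[K_0,2K_0]$ such that $U_{K+5}\setminus U_{K-5}$ contains $O(N/K_0)$ points of $Y\cup Z$. Outside $U_4$ we have $g-1=g_Y-g_Z+o(1)$, so
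\begin{equation}\label{eq:layer}
\int_{U_{K+1}\setminus U_K}|g-1|\le\Delta .
\end{equation}
Let $\chi:\T\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $U_K$ and to $0$ outside $U_{K+1}$. Then
\[
\sum_X\chi=\int\chi g+o(N),\qquad\sum_{X^\circ}(1-\chi)\le\int(1-\chi)+o(N),\qquad\sum_Y(1-\chi)\le\sum_Z(1-\chi)+\Delta .
\]
The first relation holds because $\ell=o(r)$, the second comes from the Voronoi cells, and the third from \eqref{eq:transport}. Add them, and use $\#X\ge|\T|$ and \eqref{eq:layer}. This gives
\begin{equation}\label{eq:deficit}
\int_{U_K}(1-g)^+\le\int_{U_K}(g-1)^++\Delta .
\end{equation}

For an inequality in the other direction, consider $\cM f(z)=\int f(z+rv)\,d\sigma(v)$ on $L^2(\T)$. This operator is self-adjoint with spectrum in $[-\lambda,1]$, so $\cM^2\le(1-\lambda)\cM+\lambda$. For fixed $0<s<1-1/p$ put
\[
E=\{z\in U_K:g>1+ps\},\qquad E'=\{z\in U_{K+1}:g<1-s\}.
\]
As $(1+ps)(1-s)>1$, \eqref{eq:product} gives $\langle\cM1_E,1_{E'}\rangle=|E|-o(N)$ and $\langle\cM1_E,1_E\rangle=o(N)$. Hence $\|\cM1_E\|^2\le\lambda|E|+o(N)$, and the Cauchy--Schwarz inequality yields $|E|\le\lambda|E'|+o(N)$. For $s>1-1/p$ the set $E$ is eventually empty. Integrating in $s$ and using \eqref{eq:layer}, we get
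\[
\int_{U_K}(g-1)^+\le\lambda p\int_{U_K}(1-g)^++\Delta .
\]
Since $\lambda p<1$, this and \eqref{eq:deficit} give $\int_{U_{K_0}}|g-1|=O(N/K_0)+o(N)$. As $K_0$ is arbitrary, the claim follows.

\smallskip
\noindent{\bf Step 4: most plates carry a unimodular lattice.}
Return to the plates of Step 2, with $i=1$. For most $(z,O)$ both densities are $1+o(1)$. By \eqref{eq:covol} and $\covol L\cdot\covol L'\ge1$, both covolumes are then $1+o(1)$. Let $\cC(z,O)$ be the translate of $L$ that contains $F$. Only $o(V)$ of its points in the plate are missing from $F$.

Let $u,v$ be among the generators of $L$ found in Step 2. By the previous sentence, some $x$ has $x,\,x+u,\,x+v,\,x+u+v\in F$. Comparing the squared distances from these points to any $y\in F'$ gives
\[
u\cdot v\in\Z,\qquad|u|^2+2u\cdot(x-y)\in2\Z .
\]
So $L$ is integral. Its squared covolume is an integer, hence $L$ is unimodular, and $L'=L$. The second relation now extends to all $u\in L$ and all $x\in\cC(z,O)$, because its left side is additive in $u$ modulo $2$.

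For a translate $\cC$ of a unimodular lattice $L$, let
\[
\cC^\vee=\{y:\ |u|^2+2u\cdot(x-y)\in2\Z\ \text{ for all }u\in L,\ x\in\cC\}.
\]
This is again a translate of $L$, and $\cC^\vee=\cC$ only if $L$ is even. We have shown that
\begin{equation}\label{eq:shadow}
\cC(z+rOe_1,O)=\cC(z,O)^\vee\quad\text{for most }(z,O).
\end{equation}

\smallskip
\noindent{\bf Step 5: the lattice does not depend on $O$.}
We first show that few close pairs in $X$ have a non-integer squared distance. By Lemma \ref{lem:plate} with $\phi\ge1_{B_d}$, the integral of $(\#(X\cap\Pi(z,O)))^2$ over the part of a negligible set above $U_K$ is $o(V^2N)$, for each fixed $K$. Two points with $|x-y|\le\ell/2$ lie in a common plate for a set of $(z,O)$ of measure at least $cVw/\ell$, as one sees by requiring $|Oe_1\cdot(x-y)|\le w/8$. If $|x-y|^2\notin\Z$, all these plates are exceptional in Step 4. So each $U_K$ contains only $o(V\ell N/w)=o(\ell^dN)$ such pairs.

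Partition space into the Voronoi cells of a maximal $\Gamma$-periodic set with distances at least $\ell/4$. Each cell is convex, has diameter at most $\ell/2$, and contains a ball of radius $\ell/8$. Apart from cells with negligible union, each cell $Q$ contains at least $c\ell^d$ points of $X$, by Step 3, and only $o(\ell^{2d})$ non-integer pairs. In such a cell, discard $o(\ell^d)$ points so that each remaining point lies in $o(\ell^d)$ non-integer pairs. For a large constant $R$, some ball of radius $R$ contains at least $cR^d$ remaining points, of which a hyperplane contains at most $CR^{d-1}$. So this ball contains affinely independent remaining points $x_0,\dots,x_d$. The set
\[
M_Q=\{y:\ |y-x_j|^2-|y-x_0|^2\in\Z\ \text{ for }1\le j\le d\}
\]
contains all but $o(\ell^d)$ points of $X\cap Q$. It is a translate of a lattice of covolume at least $(4R)^{-d}$. Hence it contains only a bounded number of translates of unimodular lattices, say $\cC_{Q,1},\cC_{Q,2},\dots$. Make these choices periodically, and put
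\[
Y_0=\bigcup_QX\cap Q\cap M_Q,\qquad Y_j=\bigcup_QX\cap Q\cap\cC_{Q,j},
\]
leaving out the terms that are not defined.

Apply Lemma \ref{lem:plate} again, with $\ell$ in place of $\ell_+$, to $X$ and all the $Y_j$, cut off as in Step 2. We get a scale $\ell'=o(\ell)$, plates $\Pi'(z,O)\subset\Pi(z,O)$ and local densities $g'$. Steps 2 and 3 apply to $\ell'$ as well, so $g'_X=1+o(1)$ at most points. The same holds for $g'_{Y_0}$, because $X\setminus Y_0$ has $o(N)$ points in each $U_K$.

For most $(z,O)$ the ball $B(z,\ell')$ lies in a single cell $Q$, and $Y_0\cap\Pi'(z,O)$ is an equidistributed subset of $\cC(z,O)\cap M_Q$ with density $1+o(1)$. By \eqref{eq:covol}, its differences generate the whole lattice of $\cC(z,O)$. So $\cC(z,O)\subset M_Q$, and $\cC(z,O)=\cC_{Q,j}$ for some $j$. Then $Y_j$ agrees with $Y_0$ in $\Pi'(z,O)$, whence $g'_{Y_j}(z)=1+o(1)$. By \eqref{eq:half}, distinct indices satisfy $g'_{Y_i}(z)+g'_{Y_j}(z)\le\frac32+o(1)$. So $j$ is determined by $z$. We may therefore write, for most $(z,O)$,
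\begin{equation}\label{eq:local}
\cC(z,O)=\cC(z),\qquad g'_{X\triangle\cC(z)}(z)=o(1).
\end{equation}

\smallskip
\noindent{\bf Step 6: conclusion.}
Let $\theta,\theta'$ be independent uniform unit vectors. By \eqref{eq:shadow} and \eqref{eq:local}, for most $(z,\theta,\theta')$,
\[
\cC(z+r\theta)=\cC(z)^\vee=\cC(z+r\theta').
\]
The law of $\theta-\theta'$ has a density that is bounded below on $B_d$. Hence $\cC(z)=\cC(z+rv)$ for most $(z,v)\in\T\times B_d$.

The balls $B(z_0,10r)$ with $z_0\in W_0$ have bounded overlap, and $N=r^d\#W_0$. So over one of these balls the exceptional sets for \eqref{eq:local} and for the last two identities have measure $o(r^d)$. In each ball of radius $r/2$ inside it, $\cC(z)$ is then constant outside a set of measure $o(r^d)$. Chaining boundedly many overlapping balls, we find one $\cC$ with $\cC(z)=\cC$ on $B(z_0,5r)$, up to measure $o(r^d)$. Then $\cC^\vee=\cC$, so $\cC$ is a crystal. Integrating \eqref{eq:local} over $B(z_0,4r)$ gives $\#((X\triangle\cC)\cap B(z_0,3r))=o(r^d)$. Thus $z_0$ is regular, which contradicts $z_0\in W$. \qed

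\section{Proof of Theorems \ref{thm:window} and \ref{thm:measure}}

For Theorem \ref{thm:window} we check that one window suffices when $a=a_d$. Put $b=d/2$, and let $j$ be the first positive zero of the Bessel function $J_b$. By Levenshtein's bound (\cite{Le}; see also \cite[Proposition 6.1]{CE}), every sphere packing in $\R^d$ has density at most $j^d/(b!^24^d)$. For $k=1$ we have $\widehat\sigma(\xi)=(b-1)!\,(2/t)^{b-1}J_{b-1}(t)$ with $t=2\pi|\xi|$, and the minimum is at $t=j$ \cite[Section 3]{OV}. So we may take $p$ and $\lambda$ with
\[
p=\frac{j^{2b}}{b!\,(4\pi a)^b},\qquad\lambda p=\frac j{2b}\cdot|J_{b-1}(j)|\cdot\Big(\frac j{2\pi a}\Big)^b .
\]
We use the bounds
\[
j<b+1.856\,b^{1/3}+1.034\,b^{-1/3},\qquad|J_{b-1}|\le0.675\,(b-1)^{-1/3}
\]
of Qu and Wong \cite{QW} and of Landau \cite{La}. For $b=4$ we have $j<7.6$, and all three factors of $\lambda p$ are less than $1$. Let $b\ge8$. From $a_d\ge(d+8)/12$ we get $2\pi a\ge1.047b+4.188$. Since $1.856y-0.047y^3\le4.49$ for $y\ge0$, it follows that $j<2\pi a+1$. So the third factor is less than $e$, and $\lambda p<0.77\cdot0.36\cdot e<1$.

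Define $r$ and $w$ by $r-w=\sqrt{2n}$ and $r+w=\sqrt{2n+2m}$. A packing $X+\frac{\sqrt a}2B_d$ that avoids $A_{n,m}$ satisfies \eqref{eq:even}. Since $w=m/(2r)$, we have
\[
r\ge\sqrt{m/2},\qquad w^{d+1}r^{d-1}\ge\frac{(m/2)^{d+1}}{2n+2m}.
\]
Both exceed $C_0$ when $m\ge C_dn^{1/(d+1)}$ and $C_d$ is large. By Theorem \ref{thm:criterion}, a periodic competitor with $\rho\ge1$ is a crystal. Its squared distances are at least $a_d$, so its lattice is extremal. This proves Theorem \ref{thm:window}.

For Theorem \ref{thm:measure}, let $a$ be the minimal squared length of $\Lambda$, take $p=1/\vol(\frac{\sqrt a}2B_d)$, and let $k>2p$. We spread the radii as in \cite{OV}. The Fourier transform of the uniform probability measure on the unit sphere is at least $-1/k$ outside some annulus $0<s_0\le|\xi|\le s_1$. Take $t_i=(s_0/(2s_1))^{i-1}$. For each $\xi$, at most one of the points $t_i\xi$ lies in this annulus. So $\widehat\sigma\ge-2/k$, and Theorem \ref{thm:criterion} applies. Let $w=\ep/(2k)$, let $r$ be large, and put
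\[
A=\frac1{\sqrt a}\Big(\bigcup_{i=1}^k(t_ir-w,\,t_ir+w)\setminus\{\sqrt2,\sqrt4,\sqrt6,\dots\}\Big).
\]
This set has length less than $\ep$ and is avoided by $\Lambda$. Every periodic competitor with $\rho\ge1$ is a crystal, so $\Lambda$ is optimal.

Finally, let $A$ have measure zero. A packing has only countably many distances between centers. If we dilate its centers by almost any factor $s>1$ and keep the radii fixed, the result avoids $A$. Letting $s\to1$ gives the last assertion. \qed

\end{document}
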